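\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}

\title[Quasismooth $\Q$-Fano weighted complete intersections]{Birational Mori fiber structures of quasismooth $\Q$-Fano $3$-fold weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

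\begin{document}

\begin{abstract}
By work of Corti--Mella and Okada, general members of $21$ families of $\Q$-Fano $3$-fold weighted complete intersections of codimension $2$ are birationally birigid. For the $17$ of these families that have anticanonical degree less than $1$, we determine the birational Mori fiber structures of every quasismooth member. There are exactly two, except for the members of four families that contain a certain line. These have exactly three, and the third is a Pfaffian $3$-fold.
\end{abstract}

\maketitle

\section{Introduction}

A Mori fiber space birational to a variety $X$ is called a \emph{birational Mori fiber structure} of $X$, and $X$ is \emph{birationally birigid} if it has exactly two of them. Anticanonically embedded quasismooth $\Q$-Fano $3$-fold weighted complete intersections (WCIs) of codimension $2$ form $85$ families \cite{IF}. In $60$ of them, a general member $X$ has a Sarkisov link to a weighted hypersurface $X'$ with one non-quotient singular point, its \emph{birational counterpart} \cite{CM,Ok1}. For general $X$ this point is of type $cA/n$ or $cD/3$ when the number of the family belongs to
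\begin{align*}
I_{cA/n}&=\{3,6,7,9,10,16,18,21,22,26,28,33,36,38,44,48,52,57,63\},\\
I_{cD/3}&=\{61,62\}.
\end{align*}

\begin{Thm}[\cite{CM} for No.~3, \cite{Ok3}]\label{old}
A general member of family No.~$i$, $i\in I_{cA/n}\cup I_{cD/3}$, is birationally birigid.
\end{Thm}

The generality conditions of \cite{Ok3} require certain monomials to appear, certain curves not to lie on $X$, and certain systems of equations to have no solution. Conditions of this kind have turned out to be unnecessary for $14$ other birigid families \cite{Ok2} and for $18$ birationally rigid families \cite{AZ,Ok4}; see \cite{GO} for a survey. Here the situation is different. We show that, when $(-K_X)^3<1$, one of the conditions is necessary and all the others can be dropped.

\begin{Thm}\label{main}
Let $X$ be any quasismooth member of family No.~$i$, where $i\in I_{cA/n}\cup I_{cD/3}$ and $i\ne3,6,7,9$. Call $X$ \emph{special} if it belongs to one of the following families and contains a WCI curve of the indicated type.
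\[
\begin{array}{ccccc}
\hline
\text{No.}&X&\text{curve}&\text{ambient space of }X''&(-K_{X''})^3\\ \hline
16&X_{6,7}\subset\PP(1,1,2,3,3,4)&(1,1,2,3)&\PP(1,1,2,3,4,5,5)&1/2\\
18&X_{6,8}\subset\PP(1,1,2,3,3,5)&(1,1,2,3)&\PP(1,1,2,3,4,5,7)&13/28\\
26&X_{8,9}\subset\PP(1,1,3,4,4,5)&(1,1,3,4)&\PP(1,1,3,4,5,6,7)&11/42\\
44&X_{10,12}\subset\PP(1,2,3,5,5,7)&(1,2,3,5)&\PP(1,2,3,5,7,8,9)&7/72
\end{array}
\]
\begin{enumerate}
\item If $X$ is not special, its birational Mori fiber structures are exactly $X$ and $X'$.
\item If $X$ is special, it has exactly three birational Mori fiber structures: $X$, $X'$ and a quasismooth Pfaffian $\Q$-Fano $3$-fold $X''$ of codimension $3$.
\end{enumerate}
The special members form a nonempty divisor in each of the four families.
\end{Thm}

\begin{Cor}
No quasismooth member of these $17$ families is rational.
\end{Cor}

The four omitted families are those with $(-K_X)^3>1$. Our estimates for curves and nonsingular points do not cover them. For Nos.~36, 61 and 62 the only condition in \cite{Ok3} is quasismoothness, so Theorem \ref{main} is new for the other $14$ families. We do not consider Nos.~61 and 62 any further.

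We follow the strategy of \cite{CM,Ok1,Ok3}. For the members not covered there, the singular point of $X'$ may become $cD$ or $cD/2$, the curves used for exclusion may break up, and new birational maps appear. The involutions of Section \ref{sec:inv} are versions of the quadratic and elliptic involutions of \cite{CPR} and the invisible involutions of \cite{CP}, which were adapted to $cA/n$ points in \cite{Ok3}. The equations of $X''$ come from a standard unprojection; compare \cite{BZ}.

\section{Preliminaries}

\subsection{Notation and convention}

We work over $\C$. A \emph{model} is a terminal $\Q$-factorial Fano $3$-fold $V$ whose class group is generated by $A=-K_V$. Its anticanonical ring $R(V)$ is factorial. We write $\p_\xi$ for the vertex of a coordinate $\xi$, and $M\in F$ if the monomial $M$ appears in $F$. For a divisorial extraction $Y\to V$ in the Mori category we put $B=-K_Y$, and tildes denote proper transforms.

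Let $G$ be a divisor over $V$ with discrepancy $a(G)$. For homogeneous $h\in R(V)$, let $v_G(h)$ be the multiplicity of $(h=0)$ along $G$ and put
\[
o_G(h)=v_G(h)-a(G)\deg h .
\]
This is the order along $G$ of $h$ as a rational pluri-anticanonical form, so it does not depend on the model. If the $x_i$ generate $R(V)$, then $\min v_G(x_i)=0$, that is,
\begin{equation}\label{disc}
a(G)=\max_i\,\bigl(-o_G(x_i)/\deg x_i\bigr).
\end{equation}
If only one generator attains the maximum, its vertex is the center of $G$. A graded isomorphism $R(V)[1/h]\cong R(V')[1/h]$, with $h$ prime in both rings, preserves $o_G$, because the only units of degree $0$ are constants.

The Kawamata blowup is the only divisorial extraction whose center contains a given terminal quotient point \cite{Kw}. If the index is $r$, its exceptional divisor is the only divisor of discrepancy $1/r$ over the point.

For birational models we write $V'=V+G-D$ if the prime divisors of $V'$ are obtained from those of $V$ by adding $G$ and removing $D$.

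\begin{Def}
A divisor $G$ exceptional over $V$ is \emph{maximal} for a movable linear system $\cH\subset|mA|$ if $v_G(\cH)>m\,a(G)$. We say that $G$ is \emph{settled} if either it is not maximal for any $\cH$, or $V+G-D$ is isomorphic to $X$, $X'$ or $X''$ for some $D$. A quotient point is settled if its Kawamata divisor is.
\end{Def}

\subsection{Standard defining polynomials}

Each family is described by integers $(n;b,c)$, listed in Section \ref{sec:table}. The coordinates $x,y,z,t,s,u$ have degrees $1,n,b,c,b+n,c+n$. The equations have degrees $k=b+c+n$ and $d=k+n$.

\begin{Lem}
In suitable coordinates $X$ is given by
\begin{equation}\label{std}
F_1=uz+\Theta+f=0,\qquad F_2=us-g=0,
\end{equation}
where $f,g\in\C[x,y,z,t]$ and one of the following holds.
\begin{itemize}
\item[(A)] $\Theta=st$.
\item[(D)] $c=b+2n$ and $\Theta=s^2y+s\,h(x,y,z)$.
\item[(D$'$)] $X$ is in No.~10, $\Theta=s(z+q(x,y))$, and the coefficient of $t^2$ in $f$ is $y$.
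\end{itemize}
\end{Lem}

\begin{proof}
We have $\p_u\in X$; in No.~10 we first write the part of $F_2$ quadratic in $s,u$ as $us$. Quasismoothness at $\p_u$ gives \eqref{std}, once the multiples of $s$ in $F_2$ are absorbed into $u$. Write $\Theta=s^2h_0+sh_1$.

If $c<b+n$, then $h_0=0$. If $c=b+n$, the part of $F_1$ quadratic in $s,t$ is nondegenerate, and a change of $t$ makes $h_0=0$. If $c=b+2n$ and $t\in h_1$, then subtracting a multiple of $sh_0$ from $t$ does the same. In both cases $g$ is quadratic in $t$, so restoring the form of $F_2$ creates no multiple of $s^2$ in $F_1$.

Now use quasismoothness at $\p_s$. If $h_0=0$ we can take $t=h_1$, unless $b=c$ and $h_1$ is proportional to $z+q$. If $c=b+2n$ and $t\notin h_1$, we can take $y=h_0$. Finally, in type D$'$ the coefficient of $t^2$ in $f$ is nonzero, since otherwise $dF_1$ vanishes at a point of $X$ with $x=y=z=u+s=0$.
\end{proof}

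Let $w$ have degree $n$. Define $X'\subset\PP(1,n,b,c,n)$ by
\[
F:=w\,(\Theta|_{s=wz}+f)+g=0,
\]
and put $\p=\p_w$. In type A this reads $F=w^2zt+wf+g$. The next result is proved in \cite[Section 4.2]{Ok1}, where only quasismoothness and the shape \eqref{std} are used.

\begin{Prop}\label{link}
$X'$ is a model, quasismooth outside $\p$. The weighted blowup $Y'\to X'$ of $\p$ with weights $\frac1n(1,n,b+n,c)$ on $x,y,z,t$ is a divisorial extraction of discrepancy $1/n$, and $Y'$ has only quotient singularities. The relation $s=wz$ gives $R(X)[1/z]=R(X')[1/z]$ and a Sarkisov link joining the Kawamata blowup of $\p_u$ to $Y'$.
\end{Prop}

Let $E'$ be the exceptional divisor of $Y'$. We shall use three symmetries (cf.\ \cite[Section 4]{Ok3}).
\begin{itemize}
\item[(S1)] In type A, exchanging $(z,s)$ with $(t,u)$ gives a link from $\p_s$ to the same $X'$, with $u=wt$. In type D$'$ the same holds on exchanging $(z,s)$ with $(z+q,u)$.
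\item[(S2)] If $c=b+2n$, then $F$ is quadratic in $t$ with $t^2\in F$, so $X'$ has a covering involution.
\item[(S3)] If $c=b+n$, let $\beta$ be the coefficient of $t^2$ in $f$. When $\beta\ne0$, the substitution $t\mapsto-t-s/\beta$ leads to other standard coordinates with the same $\p_u$, hence the same $X'$. It exchanges the two points of index $c$ on $X$, and the two factors of the tangent cone $t(z+\beta t)$ at $\p$.
\end{itemize}
Note that $X$ is special if and only if $c=b+n$ and $\beta=0$. The curve is then $(x=y=z=s=0)$.

\begin{Rem}\label{qs}
A bar denotes restriction to $x=y=0$. In Nos.~16, 33, 52, 57, 63, let $\alpha$ be the coefficient of $z^{k/b}$ in $f$. For $n>1$, let $\phi$ and $\psi$ be the coefficients of $y^{k/n}$ in $f$ and of $y^{d/n}$ in $g$. Quasismoothness of $X'\setminus\{\p\}$ implies the following.
\begin{enumerate}
\item $(\phi,\psi)\ne(0,0)$. The polynomial $g$ contains a power of $z$ in Nos.~26, 44, 48, and a power of $t$ if $c=b+2n$ and in Nos.~36, 38, 52, 63. In Nos.~10, 22, 38, $\bar g$ has no multiple factor.
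\item If $X$ is special, we may take the coefficient of $t^2$ in $g$ to be $y$. If $\alpha=0$ in Nos.~33, 57, 63, the coefficient $y_1$ of $z^{k/b}$ in $g$ is a coordinate of degree $n$.
\item In No.~16 write $g=\gamma z^2t+z^3y_1+t^2y_2+\cdots$ with $y_j$ linear in $x,y$. If $\alpha=0$ then $y_1\ne0$, as one sees along $(x=y=t=0)$. If $\gamma=0$ then $\alpha w+y_1$ and $\beta w+y_2$ are independent, as one sees along $(x=y=w=0)$.
\end{enumerate}
In type A we also have $f(x,y,0,0)\ne0$, since otherwise $(z=t=0)$ would be a surface in $X$.
\end{Rem}

\subsection{Excluding methods}

The first lemma is the test class method of \cite{CPR}. The second is a form of a criterion of \cite{CP}.

\begin{Lem}\label{test}
Let $G$ be the Kawamata divisor of a point of type $\frac1r(1,j,r-j)$. Suppose that $h_1,\dots,h_l$ have finitely many common zeros on $V$ and $v_G(h_i)\ge\lambda\deg h_i/r$, where $\lambda>0$. If $A^3\le\lambda/(rj(r-j))$, then $G$ is not maximal.
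\end{Lem}

\begin{proof}
The class $A-\frac\lambda rG$ is nef. If $G$ were maximal for $\cH$, this class would be negative on the effective cycle $\tilde\cH^2$.
\end{proof}

\begin{Lem}\label{curv}
Let $Y\to V$ extract $G$ from a point. Let $S\ne T$ be prime divisors on $V$ with $\tilde T\in|lB|$. Then $G$ is not maximal in either of the following cases.
\begin{enumerate}
\item $B\cdot C\le0$ for every curve $C\subset\tilde S\cap\tilde T$.
\item $\tilde T|_{\tilde S}=C_1+C_2$, where $\tilde T\cdot C_1=-m_1<0<m_2=\tilde T\cdot C_2$, and $C_1\cdot C_2\ge\kappa>0$ with $1/\kappa\le1/m_2-1/m_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
In both cases the support of $\tilde T|_{\tilde S}$ is negative semidefinite on the normalization of $\tilde S$, so $B|_{\tilde S}$ is not big. If $G$ is maximal for $\cH$, then $B$ is a positive combination of $\tilde\cH$ and $A$, so $B|_{\tilde S}$ is big.
\end{proof}

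The number $\kappa$ will always be the local intersection number at one point where $S$ is quasismooth. A general member of a pencil is quasismooth at every quasismooth point of $V$ where the base curve has embedding dimension at most $2$ in the orbifold chart.

Next we use filtrations. Assign integers $\delta(x_i)$ to a set of homogeneous generators of $R=R(V)$, not necessarily minimal. The parts of highest $\delta$-degree of the defining equations are the \emph{leading equations}. They define an affine scheme $\partial$. Our equations will form a complete intersection, or be the Pfaffians of a matrix compatible with $\delta$. So $\partial$ is Cohen--Macaulay if it has dimension $4$, and then each reduced component defines a valuation of $R$. In the complete intersection case, adjunction shows that this valuation has the form $o_G$ when $1+\sum\delta(x_i)$ is the sum of the $\delta$-degrees of the equations. This will always hold below.

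At a quotient point $\p_\zeta$ of index $r$ we put $\delta(\xi)=\lfloor\deg\xi/r\rfloor$ unless another value is specified. Other values are specified only for generators that are eliminated in the orbifold chart. They are chosen so that the leading equations can be solved for the eliminated generators where $\zeta\ne0$. Then $\partial\cap(\zeta\ne0)$ is integral and gives the Kawamata divisor, and $\partial$ is integral as soon as $\dim\partial\cap(\zeta=0)\le3$.

\begin{Lem}\label{filt}
If $\partial$ is integral of dimension $4$ and at most one generator has $\delta<0$, then the corresponding divisor $G$ is not maximal.
\end{Lem}

\begin{proof}
The graded ring of the filtration is the coordinate ring of $\partial$, so the filtration is given by $-o_G$. Hence each $h$ with $o_G(h)>0$ is a sum of monomials of negative $\delta$-degree. All such $h$ have a common factor.
\end{proof}

\subsection{Birational involutions}\label{sec:inv}

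\begin{Lem}\label{quad}
Let $P\subset R=R(V)$ be a polynomial ring on four homogeneous elements. Suppose that, at every height one prime of $P$,
\[
R=P[\xi_1,\xi_2]/(\ell_1\xi_1+\ell_2\xi_2+\ell_0,\;Q),
\]
where $\ell_i\in P$, $\ell_2\ne0$, and $Q$ has degree $2$ in $\xi_1,\xi_2$ with quadratic part $Q_2$. Suppose that $\varrho=Q_2(\ell_2,-\ell_1)$ is irreducible and prime to some element of $P$ of degree $1$. Then there is a settled divisor $G$ lying over $(\varrho=0)$ with $o_G(\xi_1)=-1\le o_G(\xi_2)$.
\end{Lem}

\begin{proof}
Let $\bar R$ be the integral closure of $P$ in $\Frac R$, and $\iota$ its involution over $P$. At a height one prime of $P$ one of $\ell_1,\ell_2$ is a unit, so $R=P[\xi]/(\varrho\xi^2+\varrho_1\xi+\varrho_0)$ there. This is finite except at $(\varrho)$, where we may take $\xi=\xi_1$. Hence exactly one height one prime $G$ of $\bar R$ is missing from $\Spec R$, and $1/\xi_1$ is a uniformizer at it. A generator of $\omega_R$ also generates at $G$, so this valuation is $o_G$.

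Suppose that $G$ is maximal, so that there are coprime $h_1,h_2\in R$ with $o_G(h_i)>0$. They lie in $\bar R$. No homogeneous prime $\theta\in R$ can be a unit at all height one primes of $\bar R$ other than $G$. Indeed, its norm would be a positive power of $\varrho$, so $o_G(\theta)>0$, and $\theta$ would divide powers of both $h_i$. Therefore no divisor of $\Spec R$ is contracted in $\Spec P$. Applying the same remark to a factor of $\varrho$ shows $\iota G\ne G$. Thus $\iota V=V+G-\iota G$.
\end{proof}

If $\deg\xi_1<\deg\xi_2$ and $\p_{\xi_1}$ is a quotient point, then $G$ is its Kawamata divisor by \eqref{disc}. The case of a hypersurface quadratic in $\xi_1$ is included, with $\xi_2=0$. In the other applications one of $\ell_1,\ell_2$ is a variable of $P$, and $\varrho$ is a primitive quadratic polynomial in it. Then $\varrho$ is irreducible because the discriminant of $Q_2$ is visibly not a square.

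\begin{Lem}\label{ell}
Suppose that three generators of $R=R(V)$ have $\delta=0$ and the others have $\delta>0$. Let $P$ be the polynomial ring on the former. Homogenize the equations with a variable $e$ to get a projective family $\cC\to\Spec P$ containing $\Spec R$. Assume the following.
\begin{enumerate}
\item The generic fiber has arithmetic genus $1$.
\item $(e=0)$ is the union of a section $\sigma$ and a reduced component $G$.
\item Over the generic point of each prime divisor $(\theta=0)\subset\Spec P$, either the fiber is smooth at $\sigma$, or $\theta$ is prime in $R$ and $\cC$ has an $A_1$ singularity at $\sigma$.
\end{enumerate}
Then $G$ is settled. The same holds if $(e=0)=G$ and $\cC$ is any such family whose prime divisors are $G$, a section $\sigma$, and those of $\Spec R$.
\end{Lem}

\begin{proof}
Note that $\cC$ is normal. Suppose that $h_1,h_2\in R$ are coprime and $o_G(h_i)>0$. They are regular on $\cC\setminus\sigma$. Any complete curve in $\cC\setminus\sigma$ meets $G$, so both $h_i$ vanish on it, and such curves cover no divisor of $\Spec R$. Hence no divisor is contracted to codimension $\ge2$ in $\Spec P$, and every component of a fiber as in (3) meets $\sigma$. These fibers are therefore integral, so primes of $P$ stay prime in $R$.

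Let $\iota$ be the reflection of the generic fiber in $\sigma$. Over the generic point of $(\theta=0)$, either $\cC$ is a Weierstrass model, or resolving the $A_1$ point gives a minimal model whose fiber has two components. In the second case $\iota$ fixes the component met by $\sigma$, hence also the other. So $\iota$ permutes the prime divisors of $\cC$.

If $\iota G=G$, then $2(G-(\deg G)\sigma)$ is principal on the generic fiber. This gives a unit of $R\otimes_P\Frac P$ outside $\Frac P$, which is impossible as primes stay prime. Thus $\iota V=V+G-\iota G$.
\end{proof}

\subsection{Structure of the proof}

\begin{Thm}\label{tech}
Let $V$ be $X$, $X'$ or, when $X$ is special, $X''$.
\begin{enumerate}
\item Every divisorial extraction centered at a singular point of $V$ is settled.
\item If no settled divisor is maximal for a movable $\cH\subset|mA|$, then $(V,\frac1m\cH)$ is canonical.
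\end{enumerate}
\end{Thm}

Part (1) is proved in Sections \ref{sec:quot} and \ref{sec:p}. Let us consider (2). A non-canonical pair has a maximal divisor given by a divisorial extraction \cite{Co95}. So, given (1), it remains to exclude curves and nonsingular points, which is done in Sections \ref{sec:curves} and \ref{sec:smooth}.

To deduce Theorem \ref{main}, take a birational map from $X$ to a Mori fiber space, and let $\cH$ be the transform of a sufficiently ample linear system. Among all birational identifications of $X$ with one of our models $V$, choose one for which the degree $m$ of $\cH$ is least. If $G$ is maximal and $V'=V+G-D$, then $K_{V'}+\frac1m\cH$ is $\Q$-linearly equivalent to a negative multiple of $G$, so the degree on $V'$ is smaller. Hence (2) applies, and the map from $V$ is an isomorphism by the Noether--Fano inequality \cite{Co95}. The models are pairwise non-isomorphic, since only $X'$ has a non-quotient point and $X$, $X''$ have different degrees.

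\section{Divisorial extractions centered at the non-quotient point}

We need the following parts of the classification of divisorial contractions. Statement (1) is in \cite{Ka03,Ka05} and (2) is in \cite{Ha99,Ma}. Statement (3) is read off from the lists of \cite{Ha05,Ka05,Ka12,Ya}, which are tabulated in \cite{Ch}. In each relevant entry the equation is $x_1^2\pm x_2^2x_4+\cdots$, possibly after eliminating a fifth coordinate.

\begin{Thm}\label{class}
Consider a terminal $3$-fold point of index $n$ and a divisorial extraction centered at it, with divisor $G$ of discrepancy $a/n$. Put $\nu=nv_G$. Below, the $x_i$ are semi-invariant coordinates on the index one cover.
\begin{enumerate}
\item Suppose that the point is $cA/n$, and not $cA_1$ or $cA_2$ if $n=1$. Then it can be written as $x_1x_2+h(x_3^n,x_4)=0$ so that the extraction has weights $\frac1n(r_1,r_2,a,n)$, where $h$ has weighted order $(r_1+r_2)/n$ and $x_3^{(r_1+r_2)/a}\in h$.
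\item For any equation of this form, let $m$ be the order of $h$ for the weights $(1,n)$ on $x_3,x_4$. The divisors of discrepancy $1/n$ over the point are given by the weights $\frac1n(r,m-r,1,n)$, $0<r<m$, compatible with the group action. These blowups are divisorial extractions.
\item Suppose that the point is $cD$ or $cD/2$, that $a\ge2$, and that the cubic part of the equation, modulo the square root of its quadratic part, is $L^2M$ with $L,M$ independent. Then coordinates can be chosen so that the quadratic part is $x_1^2$, the form $L$ involves $x_2$ but not $x_4$, the form $M$ involves $x_4$, $\nu(x_1),\nu(x_2)\ge2$, and $\nu$ is monomial on $\C\{x_3,x_4\}$ with weights $(a,n)$.
\end{enumerate}
\end{Thm}

\subsection{Type A}

Put $w=1$. By the Morse lemma, $F=z't'+h(x,y)$ with $t'\equiv t$ modulo $\mathfrak m^2$, and $h$ has order $k$ for the weights $(1,n)$. For $0<r<k$ with $r\equiv b\pmod n$, let $E_r$ be the divisor for which $x,y,z',t'$ have weights $\frac1n(1,n,r,k-r)$. Then $E'=E_{b+n}$, and the link from $\p_s$ ends with $E_b$. For $G=E_r$ we have
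\begin{equation}\label{ident}
r=nv_G(z)\ \text{ if }v_G(z)<v_G(t),\qquad r=k-nv_G(t)\ \text{ if }v_G(t)<v_G(z).
\end{equation}

\begin{Lem}
The $E_r$ are all the divisorial extractions centered at $\p$.
\end{Lem}

\begin{proof}
Suppose that $a\ge2$ in Theorem \ref{class}(1), and put $m=(r_1+r_2)/a$. Every $x_3^ix_4^j\in h$ has $ai+nj\ge am$, so $m$ is the order in Theorem \ref{class}(2). We have $m\ge2n$ because $E_b\ne E_{b+n}$. Hence $h$ contains none of $x_4^{m/n}$, $x_4^{m/n+1}$, $x_3x_4^{m-1}$. It follows that each blowup in Theorem \ref{class}(2) has a non-quotient point at the origin of its $x_4$-chart. But one of them is $Y'$.
\end{proof}

\subsection{Types D and D$'$}

Put $(\zeta,\xi,\rho)=(z,t,b+n)$ in type D and $(\zeta,\xi,\rho)=(t,z,2)$ in type D$'$. Then $k=2\rho+n$, and $\nu'=nv_{E'}$ gives $x,y,\zeta,\xi$ the weights $1,n,\rho,\rho+n$. By Weierstrass preparation and a translation of $\xi$ preserving these weights, the equation at $\p$ becomes
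\begin{equation}\label{loc}
\xi^2+p_1\xi+Y\zeta^2+p_2\zeta+p_0=0 .
\end{equation}
Here $p_j\in\C\{x,y\}$, the polynomial $p_1$ is zero or homogeneous of weight $\rho$, and $p_2,p_0$ have weights at least $\rho+n$ and $k$. Also $Y\in\C\{x,y,\zeta\}$ equals $y$ up to terms of higher weight.

Replacing $\xi$ by $\xi+p_1$ defines a divisor $E''$, equal to $E'$ if $p_1=0$. By (S1) or (S2), it has the same properties as $E'$. In particular both are settled.

\begin{Lem}\label{mindisc}
Every divisorial extraction centered at $\p$ has discrepancy $1/n$.
\end{Lem}

\begin{proof}
Suppose that $G$ has discrepancy $a/n$ with $a\ge2$. We shall prove that, after possibly exchanging $E'$ and $E''$,
\begin{equation}\label{dom}
\nu(h)\le a\,\nu'(h)\quad\text{for all regular semi-invariant }h .
\end{equation}
Apply this to a general section of a large multiple of the relatively ample divisor $-G$. We get $v_{E'}(G)\ge1/a$. Since the extraction is terminal, $a(E')>\frac an v_{E'}(G)\ge\frac1n$, a contradiction.

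\emph{Step 1.} By Theorem \ref{class}(3) we may take $x=x_3$ in \eqref{loc}. Then $\nu$ is monomial on $\C\{x,y\}$ with weights $(a,n)$, and $\nu(Y-y)>n$. Translating $\zeta$ by a series in $x,y$ of weight at least $\rho$, we arrange that $x^2\mid p_2$.

The origin of the $y$-chart is not a non-quotient point of $Y'$. Hence $y^\rho\in p_1$, or one of $y^{k/n}$, $y^{k/n+1}$, $xy^{k-1}$ appears in $p_0$; the first and the last require $n=1$. Put $\eta=\xi+p_1/2$ and $\Delta=p_0-p_1^2/4$. No monomial of $p_1^2$ appears in $p_0$. So $N=\nu(\Delta)$ satisfies
\[
N\le2\rho+a\quad(n=1),\qquad N\le2\rho+4\quad(n=2).
\]
On the other hand, $\nu(p_2)\ge\rho+n+2(a-1)>(N+n)/2$.

\emph{Step 2.} The equation is $\eta^2+Y\zeta^2+p_2\zeta+\Delta=0$. Since $\nu(\eta)\equiv\nu(\zeta)\equiv a\pmod n$, the first two terms have different orders. So one of them has order $N$ and the other has order at least $N+n$. Let $\theta$ and $\theta'$ be the corresponding variables, in this order. The generator $dx\,dy\,d\theta'/F_\theta$ of the canonical sheaf gives
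\[
n(a(G)+1)\ge a+n+\nu(\eta)+\nu(\zeta)-N\ge a+n .
\]
Both inequalities are equalities. Thus the $\theta'$-term has order exactly $N+n$, and the initial forms of $x,y,\theta'$ are algebraically independent.

If the initial form of $\theta$ is a polynomial $q_0(x,y)$, replace $\theta$ by $\theta-q_0$. This raises $\nu(\theta)$ by exactly $n$, and $\nu'(q_0)\ge\rho$. In all cases we now have $\nu'(\eta),\nu'(\zeta)\ge\rho$ and $\nu(\eta),\nu(\zeta)\le N/2+n$. By Step 1,
\[
\nu(\eta),\ \nu(\zeta)\le a\rho ,
\]
where for $(n,\rho,a)=(2,3,2)$ we use that these orders are even.

\emph{Step 3.} Either $\nu(\eta)=\nu(\zeta)$ or $\nu(\eta)=\nu(\zeta)+n$. In the first case the initial form of the equation is $\eta^2+\cdots$. It has no semi-invariant factorization, by the choice of $\theta$. So the graded ring of $\nu$ is generated by $x,y,\zeta,\eta$. Each of these satisfies \eqref{dom}, and \eqref{dom} follows.

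In the second case the initial form has weight $2\nu(\eta)-n<2a\rho$. This is too small for a monomial $x^i$, $\eta x^i$ or $\zeta x^i$ of the equation. Hence the initial form is $yx_5$, where $x_5=\zeta^2+\cdots$ again has no semi-invariant factorization. Adjoin $x_5$ as a coordinate of weight $2\nu(\eta)-n$. The two initial equations $\zeta^2+\cdots$ and $\eta^2+yx_5+\cdots$ have no component in $(y=0)$. So the graded ring of $\nu$ is generated by $x,y,\zeta,\eta,x_5$.

It remains to arrange $\nu'(x_5)\ge2\rho$. We are free to change $\eta$ by series in $x,y$ of order at least $\nu(\eta)$. If $\theta=\zeta$, then $\nu(p_1)\ge\nu(\eta)$. If $\theta=\eta$, then the part of $q_0$ of $\nu'$-weight $\rho$ is $\pm p_1/2$ up to such a series. So we may assume that $\eta$ equals $\xi$ or $\xi+p_1$ up to terms of $\nu'$-weight at least $\rho+n$. Exchange $E'$ and $E''$ in the latter case. Then all terms of the equation have $\nu'\ge k$, and $\nu'(x_5)\ge2\rho$.
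\end{proof}

\begin{Lem}\label{Gi}
Apart from $E'$ and $E''$, the divisors of discrepancy $1/n$ over $\p$ are divisors $G_i$, one for each $i$ with $0<ni<\rho$. They satisfy $nv_{G_i}(\zeta)=\rho-ni$.
\end{Lem}

\begin{proof}
Such a divisor has discrepancy less than $1/n$ over $Y'$. So it lies in the economic resolution of one of the vertices $\p_\zeta,\p_\xi$ of $E'$. Let $e$ be a local equation of $E'$.

At $\p_\zeta$ the candidates have weights $\frac1\rho(i,ni,\rho-ni)$ on $x,\xi,e$. These are the $G_i$. At $\p_\xi$ they have weights $\frac1{\rho+n}(i,ni,\rho+n-ni)$ on $x,y,\zeta$, and $e$ must have order $1-ni/(\rho+n)$. By \eqref{loc} this happens only if $i=1$ and $p_1\ne0$. That divisor is $E''$.
\end{proof}

\section{The Pfaffian model}\label{sec:pf}

Let $X$ be special, and write $f=tf_1+f_0$ and $g=t^2y+tg_1+g_0$ with $f_j,g_j\in\C[x,y,z]$. General polynomials of this form give a quasismooth $X$. Indeed, by Bertini's theorem only $(x=y=z=0)$ and the $\frac12$ point of No.~16 need checking. The isolated points are immediate, and along the line $(x=y=z=s=0)$ the differentials $u\,dz+t\,ds$ and $u\,ds-t^2dy$ are independent. This proves the last assertion of Theorem \ref{main}.

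Take variables $v,\tau,T$ of degrees $b+2n$, $b+3n$, $2b+n$. In the weighted projective space with coordinates $x,y,z,s,v,\tau,T$, define $X''$ by
\begin{align}
z(v-g_1)&=Ty+s(s+f_1),\tag{P1}\\
Tv&=-sf_0-zg_0,\tag{P2}\\
\tau z&=v(s+f_1)-yf_0,\tag{P3}\\
\tau s&=v(v-g_1)+yg_0,\tag{P4}\\
\tau T&=-f_0(v-g_1)-g_0(s+f_1).\tag{P5}
\end{align}
These are the Pfaffians of the skew $5\times5$ matrix whose rows above the diagonal are $(-\tau,g_0,-f_0,v)$, $(v-g_1,s+f_1,-y)$, $(T,s)$ and $(z)$. For the coordinate ring $R''$ we have
\begin{align}
R''[1/z]&=R(X')[1/z]&&\text{by } s=wz,\ T=tz,\label{zloc}\\
R''[1/y]&=R(X)[1/y]&&\text{by } v=-yt,\ \tau=yu.\label{yloc}
\end{align}

\begin{Prop}
$X''$ is a quasismooth model. Its singular points are $\p_\tau$, $\p_T$ and, in No.~16, one point of index $2$.
\end{Prop}

\begin{proof}
By \eqref{zloc} and \eqref{yloc}, we need only show that the Jacobian has rank $3$ where $y=z=0$. There $s(s+f_1)=v(s+f_1)=0$.

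If $v\ne0$, then (P2) and (P3) can be solved for $T$ and $s$. The derivatives $s$ and $g_1-2v$ of (P4) in $\tau$ and $v$ do not both vanish. If $v=0\ne T$, use (P1), (P2), (P5). If $v=T=0\ne\tau$, use (P3), (P4), (P5). So let $v=T=\tau=0$; then $x\ne0$.

Suppose that $s\ne0$. Then (P1), (P2), (P4) are independent unless $s\,df_0+g_0dz=0$. In that case $dF_1$ vanishes at the point of $X$ with $t=0$ and $u=g_0/s$.

Suppose that $s=0$. Then $\Delta=f_0g_1-f_1g_0$ vanishes.
\begin{itemize}
\item If $f_1\ne0$, then (P1), (P3), (P5) are independent unless $f_1d\Delta=f_0^2dy-g_0g_1dz$. In that case $g_1dF_1+f_1dF_2$ vanishes at the point of $X$ with $t=-f_0/f_1$ and $u=-g_1t/f_1$.
\item If $f_1=0\ne f_0$, use (P2), (P3), (P5).
\item If $f_1=f_0=0\ne g_1$, then (P1), (P4), (P5) are independent unless $g_0=0$ and $df_0\in\C\,dz$. In that case $dF_1$ vanishes at a point of $X$ with $t=0$.
\item If $f_1=f_0=g_1=0$, then $g_0\ne0$, since $X$ does not contain the surface $(y=z=s=0)$. Use (P2), (P4), (P5).
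\end{itemize}

So $X''$ is quasismooth. The locus $(y=z=0)$ is a curve, so $X''$ is irreducible and $y,z$ are prime in $R''$. Hence $R''$ is factorial by \eqref{yloc}. The Pfaffian resolution gives $-K_{X''}=\mathcal O(1)$ and the stated degrees. The singular points on $(y=z=0)$ are $\p_\tau=\frac1{b+3n}(1,n,b+2n)$ and $\p_T=\frac1{2b+n}(1,b,b+n)$, which are terminal. The others are read off from $X$ and $X'$.
\end{proof}

\begin{Prop}\label{pflinks}
The points $\p_t\in X$ and $\p_\tau,\p_T\in X''$, and the divisor $E_{b+2n}$ over $X'$, are settled.
\end{Prop}

\begin{proof}
Each of \eqref{zloc} and \eqref{yloc} exchanges two prime divisors, which we identify by \eqref{disc}. Along $(y=0)\subset X''$ both $t$ and $u$ have simple poles, so this is the Kawamata divisor of $\p_t\in X$. Along $(y=0)\subset X$ only $T$ has a pole, and along $(z=0)\subset X'$ only $\tau$ has one. These are the Kawamata divisors of $\p_T$ and $\p_\tau$. Along $(z=0)\subset X''$ both $w$ and $t$ have simple poles, so it is $E_{b+2n}$ by \eqref{ident}.
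\end{proof}

\section{Quotient singular points}\label{sec:quot}

The points are listed in Section \ref{sec:table}. We denote the point under consideration by $\q$.

\subsection{Points of $X'$}

\begin{Prop}
Every quotient point of $X'$ is settled.
\end{Prop}

\begin{proof}
If $\q$ is the quotient point of index $n$, we translate $w$ so that $\q=\p_y$.

\emph{Quadratic cases.} These are $\p_t$ when $c=b+n$, the points of Nos.~10 and 22, the point $\p_y$ in Nos.~21, 36, 52, and $\p_z$ in No.~16 with $\gamma\ne0$. After a change of coordinates, $\q$ is a vertex and $F$ is quadratic in its variable. (In Nos.~16 and 22 we absorb the multiples of $z^3$ into $z^2t$.) Lemma \ref{quad} applies.

\emph{Test classes.} For the points with $y=w=0$ in Nos.~38, 48, 52, 57, 63, apply Lemma \ref{test} to $x,y,w$ with $\lambda=\frac13,1,\frac15,1,1$. For $\p_y$ in Nos.~28, 38, 57, apply it to $x,z,w$ with $\lambda=1,1,\frac13$.

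\emph{The point $\p_z$ in No.~33, and in No.~16 with $\gamma=0$.} Put $\delta(\alpha w+y_1)=-1$. On $z=0$ the leading equation is $t^2$, respectively $t^2$ times a nonzero linear form, by Remark \ref{qs}(3). Lemma \ref{filt} applies.

\emph{The point $\p_y$ in Nos.~44 and 63.} Put $\delta(w)=0$, and write the leading part of $F$ as $y^j\Psi$ with $y\nmid\Psi$. Adjoin the generator $U=\Psi$ with $\delta(U)=\delta(\Psi)-1$. On $y=0$ the leading equations are $\Psi|_{y=0}$ and
\[
\Phi=z^4+\beta wt^2+x(\cdots),\quad\text{respectively}\quad\Phi=t^3+\alpha wz^3+x(\cdots).
\]
If $w$ occurs in $\Phi$, then $\Phi$ is irreducible, of larger degree than $\Psi$. Otherwise $\Psi|_{y=0}$ is proportional to $t^2$, respectively $z^3$, by Remark \ref{qs}(2). So the two are coprime, and Lemma \ref{filt} applies.

\emph{The point $\p_y$ in No.~18.} Put $\delta(w)=0$. Then
\[
F=y^3(\phi w+\cdots)+t^2(\beta'y+\theta)+y^2t\,l(x,z)+\cdots,\qquad\theta=\beta w+\cdots,
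\]
is a cubic in $y,t$ over $\C[x,z,w]$. We apply Lemma \ref{ell} with $\sigma=\p_t$, where the linear part is $\beta'y+\theta e$. If $\beta'=0$, then $\beta\ne0$, and quasismoothness along $(x=z=w=0)$ gives $l\ne0$. So the singularity over $(\theta=0)$ is $A_1$.

\emph{The point $\p_t$ in No.~21.} Write $F=t^3(l(y,w)+t\,l'(x,z))+c_0(y,w)+\cdots$, where $c_0=y^2(\phi w+\psi y)$. If $l=0$, apply Lemma \ref{filt} with $\delta(l')=-1$. Otherwise take coordinates $y'=l+tl'$ and $w'$ of degree $3$, with $\delta(y')=0$. If $l\nmid c_0$, Lemma \ref{filt} applies again.

If $l\mid c_0$, apply Lemma \ref{ell} to the cubic $F$ in $t,w'$, with $\sigma=\p_{w'}$. When $l$ is a simple factor, the linear part at $\sigma$ is $l''(x,z)t+(y'+\cdots)e$ up to a constant. Quasismoothness along $(x=z=y'=0)$ gives $l''\ne0$, so the two coefficients are coprime. When $l$ is a multiple factor, it is proportional to $y$, and we take $w'=w$. The linear part is $zt$, and the singularity over $(z=0)$ is $A_1$ because $f(x,y,0,0)\ne0$.
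\end{proof}

\subsection{Points of $X$}

The following lemma also settles one divisor over $\p$.

\begin{Lem}\label{square}
In No.~10, type A, suppose that $z^3\notin g$. Then $\p_z\in X$ and $E_1$ are settled.
\end{Lem}

\begin{proof}
Let $l$ and $t_1$ be the coefficients of $z^2$ in $f$ and $g$. Quasismoothness along $(x=y=t=u=0)$ gives $l\ne0$ and $t\in t_1$. Write $F_1=Uz+ts+\ell_0$ with $\ell_0=f|_{z=0}$. Over $P=\C[x,y,t,U]$, the polynomial $F_2$ is quadratic in $z,s$, with $Q_2=-z(ls+t_1z)$. Thus $\varrho=-t(tt_1-lU)$.

Both factors of $\varrho$ are prime in $R(X)$. Neither divides the middle coefficient $\varrho_1$, which contains $U^2$. As in the proof of Lemma \ref{quad}, the divisors of the double cover are those of $X$ and two more, $G'$ and $G$, neither of them $\iota$-invariant. By \eqref{disc} they are the Kawamata divisors of $\p_s$ and $\p_z$. Moreover $\iota G'=(t=0)$, so $X'=X+G'-\iota G'$ by (S1). Therefore
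\[
\iota X'=X+G-\iota G,\qquad \iota X=X'+G-\iota G .
\]
Finally, $z$ and $w=u/t$ have simple poles along $G$, and $o_G(t)=0$. So $G=E_1$.
\end{proof}

\begin{Prop}
Every singular point of $X$ is settled.
\end{Prop}

\begin{proof}
Propositions \ref{link} and \ref{pflinks}, with (S1) and (S3), settle $\p_u$, the point $\p_s$ in types A and D$'$, and the second point of index $c=b+n$. For $\p_s$ in type D, put $\delta(y)=-1$ and $\delta(u)=1$. On $s=0$ the leading equations give $t=uz=0$, and Lemma \ref{filt} applies.

For the remaining points we often use Lemma \ref{curv} with $T=(x=0)$ and $C=S\cap T$. Unless stated otherwise, $S$ is a general member of $|nA|$, so that $C=(x=y=0)$. In No.~21, $S$ is general in $|A|$ and $C=(x=z=0)$. In all these applications $B^3<0$ and $\tilde S\cap\tilde T$ contains no exceptional curve. So an irreducible $C$ suffices. The cases that need Lemma \ref{curv}(2) are the following, where $C_2$ is the component that misses $\q$.
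\begin{equation}\label{tabX}
\begin{array}{ccccc}
\hline
\text{No.}&\text{case}&C_2&\text{point of }C_1\cap C_2&(m_1,m_2,\kappa)\\ \hline
21&\phi\ne0&s=0&\text{nonsingular}&(1/4,1/5,1)\\
21&\phi=0&t=0&\p_u&(1/5,3/20,3/5)\\
22&\text{A}&t=u=0&\text{nonsingular}&(1/5,1/6,1)\\
22&\text{D}&z=0&\p_s&(1/6,2/15,2/3)\\
38&t(\q)=0&s^2+z\bar g/t=0&\text{nonsingular}&(2/5,2/7,1)\\
48&\text{D}&z=0&\p_s&(2/5,2/35,2/5)
\end{array}
\end{equation}
When $z(\q)\ne0$, we let $U=u+\cdots$ be the coordinate such that $F_1-zU$ is free of $z$. It is redefined after each change of coordinates.

\emph{No.~10.} In type A, Lemma \ref{square} and (S1) cover the points with $zt=0$. For the other points with $z\ne0$, translate $t$ so that $\q=\p_z$. Then $F_1=Uz+\ell_2s+\ell_0$ over $\C[x,y,t,U]$, and $F_2$ is quadratic in $z,s$ and contains $s^2$ and $z^2t$. Apply Lemma \ref{quad} if $\ell_2\ne0$, and Lemma \ref{filt} with $\delta(t)=0$, $\delta(U)=-1$ if $\ell_2=0$.

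There remains $\p_t$ in type D$'$. Put $\delta(z)=0$ and $\delta(y)=-1$. On $t=0$ the leading equations $(u+s)z+sq(x,0)$ and $us$ are coprime, so Lemma \ref{filt} applies.

\emph{No.~16.} Put $t_1=\alpha s+\gamma t+zy_1$. Then
\[
F_1=zU+t(s+\beta t)+\cdots,\qquad F_2=Us-z^2t_1-t^2y_2+\cdots .
\]
The omitted terms have degree at most $1$, respectively $2$, in $z,s,t$.

If $\alpha=\gamma=0$, put $\delta(U)=1$ and $\delta(y_1)=-1$. The leading equations are coprime on $z=0$ by Remark \ref{qs}(3), and Lemma \ref{filt} applies.

If $\alpha(\gamma-\alpha\beta)\ne0$, use the coordinates $t,t_1$, with $\delta(t_1)=0$ and $\delta(U)=1$. We get two quadrics in $z,t,U$ over $\C[x,y,t_1]$, and $t^2\in F_1$. So $(e=z=0)$ is the section $\sigma=\p_U$. The linear parts there are $z$ and $\alpha s=t_1e-\gamma t-y_1z$. They are independent unless $\gamma=t_1=0$. In that case, after eliminating $z$, the quadratic part is $e(t_1+\cdots)+(\beta y_1-\alpha y_2)t^2$. This is an $A_1$ singularity by Remark \ref{qs}(3). Lemma \ref{ell} applies.

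By (S3), the case $\gamma=\alpha\beta$ with $\beta\ne0$ reduces to $\alpha=0$. So we are left with $\alpha=0\ne\gamma$ and with $\beta=\gamma=0\ne\alpha$. Put $(\xi_2,y_0)=(s,y_1)$ and $(t,y_2)$, respectively. Over $\C[x,y,t_1,U]$ we have, up to nonzero constants in each term,
\[
F_1=Uz+(t_1+\cdots)\xi_2+\ell_0,\qquad Q_2=(t_1+\cdots)z^2+(\cdots)z\xi_2+y_0\xi_2^2 .
\]
The dots are forms in $x,y$, and $y_0\ne0$. Lemma \ref{quad} applies.

\emph{No.~21.} Write $f=\lambda_1t^3+\phi y^2+\cdots$ and $g=t^3(\lambda_2y+t\,l(x,z))+\psi y^3+\cdots$. The curve $C$ is
\[
t(s+\lambda_1t^2)+\phi y^2=0,\qquad us=y(\lambda_2t^3+\psi y^2).
\]
If $\lambda_1\ne0$, it is irreducible unless $\phi=0$ or $\lambda_1\psi=\lambda_2\phi$. These two cases are in \eqref{tabX}.

Let $\lambda_1=0$. Choose $s_1=s+\cdots$ so that $F_1-ts_1$ is free of $t$, and put $\delta(s_1)=1$. If $\lambda_2\ne0$, first replace $y$ by $\lambda_2y+tl$, and put $\delta(y)=0$. We get a family of curves of type $(2,3)$ in $\PP(1_e,1_t,1_{s_1},2_u)$. On $e=t=0$ we have $uz=us_1=0$. So Lemma \ref{ell} applies with $\sigma=\p_{s_1}$, where the linear parts are $t+zu$ and $u$.

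If $\lambda_2=0$, put $\delta(l)=-1$. On $t=0$ the leading equations are $uz+\phi y^2$ and $u(s_1+\cdots)-\psi y^3$, taken modulo $l$. They are coprime unless $\phi=0$ and $l$ is proportional to $z$. But then $X$ is not quasismooth along $(x=z=y=s=0)$. Lemma \ref{filt} applies.

\emph{No.~22.} Translate $t$ by a multiple of $z^2$ so that $\q=\p_z$. Suppose first that $z^2s\in F_1$ afterwards. In type A, the curve $C$ is $s^2t+z\bar g=0$ in the original coordinates, and it is irreducible unless $t\mid\bar g$. That case and type D are in \eqref{tabX}.

If $z^2s\notin F_1$, absorb the multiples of $z^3$ and $z^2s$ in $F_2$ into $z^2t$, and put $\delta(t)=0$, $\delta(U)=1$. We get two quadrics in $z,s,U$ over $\C[x,y,t]$, of the form
\[
zU+y_0s^2+\cdots,\qquad Us+tz^2+\cdots .
\]
Here the linear form $y_0$ is nonzero, by quasismoothness along $(x=y=t=U=0)$. Lemma \ref{ell} applies with $\sigma=\p_U$, where the linear parts are $z$ and $s$.

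\emph{No.~33.} If $\alpha\ne0$, translate $s$ so that no term of $F_2$ is divisible by $z^3$. Over $\C[x,y,s,U]$ we have $F_1=Uz+\ell_2t+\ell_0$, and $F_2$ is quadratic in $z,t$ and contains $t^2$ and $z^2s$. Apply Lemma \ref{quad} if $\ell_2\ne0$, and Lemma \ref{filt} with $\delta(s)=0$, $\delta(U)=-1$ if $\ell_2=0$.

If $\alpha=0$, put $\delta(U)=1$ and $\delta(y_1)=-1$. On $z=0$ the leading part of $F_2$ is $s(U+\cdots)-t^2$. That of $F_1$ is $st$ in type A, and $s^2y$ modulo $y_1$ in type D. The latter is nonzero by quasismoothness along $(x=y=t=u=0)$. Lemma \ref{filt} applies.

\emph{No.~38.} If $t=\lambda_1z^2\ne0$ at $\q$, apply Lemma \ref{test} to $x,y,t-\lambda_1z^2$ with $\lambda=\frac13$. The case $t(\q)=0$ is in \eqref{tabX}.

\emph{No.~48.} In type A, $C$ is the irreducible curve $s^2t+z\bar g=0$. Type D is in \eqref{tabX}.

\emph{No.~52.} If $\alpha\ne0$, apply Lemma \ref{test} to $x,t,y$ with $\lambda=\frac15$. Let $\alpha=0$, and write $g=z^5y'+\cdots$ with $y'=\lambda_1y+\lambda_2zt+\lambda_3z^2x\ne0$.

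If $\lambda_1\ne0$, take $S=(y'=0)$. The initial form of $y'$ at $\q$ contains $s^2t$, so $\tilde S\cap\tilde T$ has no exceptional curve. The curve $C$ is $t(s^2+zt^4+z^2t(\cdots))=0$. Both components pass through $\q$, and $A\cdot C=\frac{25}{56}<\frac12$. So Lemma \ref{curv}(1) applies.

If $\lambda_1=0$, we use Lemma \ref{filt}. When $\lambda_2\ne0$, we first replace $t$ by $\lambda_2t+\lambda_3zx$. In each of the following rows the two equations are coprime; $*$ denotes a constant.
\[
\begin{array}{lll}
\hline
\text{case}&\text{values of }\delta&\text{leading equations on }z=0\\ \hline
\lambda_2=0&\delta(x)=-1,\ \delta(U)=3&st+\phi y^2,\ \ s(U+*yt)-\psi y^3\\
\lambda_2\ne0,\ \phi\ne0&\delta(t)=0,\ \delta(U)=3&y^2,\ \ s(U+*sx)-\psi y^3\\
\lambda_2\ne0,\ \phi=0&\delta(t)=0,\ \delta(U)=2&st,\ \ *s^2x-\psi y^3
\end{array}
\]

\emph{Nos.~57 and 63.} In type A, the curve $C$ is irreducible if $\alpha\ne0$. If $\alpha=0$, the initial form of $y$ at $\q$ contains a power of $t$, and $C$ consists of the line $(t=u=0)$ and one more component. The degrees of $B$ on them are $-\frac1{10},-\frac1{18}$ in No.~57 and $-\frac1{21},-\frac1{24}$ in No.~63. Lemma \ref{curv}(1) applies.

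In No.~57, type D, put $\delta(U)=1$. On $z=0$ the leading equations give $t=s^2y=0$, and Lemma \ref{filt} applies.
\end{proof}

\subsection{Points of $X''$}

\begin{Prop}
Every singular point of $X''$ is settled.
\end{Prop}

\begin{proof}
By Proposition \ref{pflinks}, only the point $\q$ of index $2$ in No.~16 remains. Here $f_0=\alpha z^3+\cdots$, $g_1=\gamma z^2+\cdots$ and $g_0=z^3y_1+\cdots$.

\emph{Case $\alpha\gamma\ne0$.} The curve $(x=y=0)$ is irreducible by \eqref{zloc}, and $B^3=0$. Lemma \ref{curv}(1) applies.

\emph{Case $\alpha=\gamma=0$.} The forms $y,y_1$ are independent. Put $\delta(y_1)=-1$ and $\delta(v)=\delta(\tau)=1$. On $z=0$ the leading equations are
\[
Ty+s^2=Tv=vs=\tau s-v^2=\tau T=0 .
\]
This locus has dimension $3$, and Lemma \ref{filt} applies.

\emph{Case $\gamma=0\ne\alpha$.} Put $s_1=s+zy_1/\alpha$. Absorbing the multiples of $z$, write (P3) as $\tau_1z-(s_1+\cdots)v+\ell_0=0$. The cubic terms of (P4) cancel, so it is quadratic in $z,v$ over $P=\C[x,y,s_1,\tau_1]$, with
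\[
Q_2=-v^2+(\cdots)vz-y(\alpha s_1+\cdots)z^2 .
\]
The remaining equations determine $T$ outside $(y=v=\tau=0)$, which lies over $(y=\tau_1=0)$. So Lemma \ref{quad} applies. Its divisor is the Kawamata divisor of $\q$ by \eqref{disc}, since $\tau$ and $T$ have at most double poles along it.

\emph{Case $\alpha=0\ne\gamma$.} The equations (P1) and (P2) define a complete intersection without $\tau$. Its prime divisors are those of $\Spec R''$ and $\sigma=(z=s=T=0)$. Put $v_1=v-g_1$ and
\[
T=T_1-z^2y_1/\gamma+y_1v_1/\gamma^2+q_2s+q_3z ,
\]
where $q_2,q_3\in\C[x,y]$ are chosen to cancel the multiples of $z^2s$ and $z^3$ in (P2). Then (P1) and (P2) are quadrics in $z,s,v_1$ over $\C[x,y,T_1]$. On $e=z=0$ they give $s=y_1v_1^2=0$. Hence $(e=0)$ is the Kawamata divisor.

The divisor $\sigma$ is a section outside $(y_1=T_1=0)$. No divisor lies over that locus, so this is enough for the proof of Lemma \ref{ell}. Where $y_1\ne0$, the minors of the Jacobian of the fiber at $\sigma$ are the right-hand sides of (P3)--(P5). They do not vanish on a common divisor of $\sigma$, since $z$ and $s$ are coprime in $R''$. Over $(y_1=0)$ the section passes through $\p_{v_1}$, with independent linear parts $z$ and $T_1e+q_2s+q_3z$. So Lemma \ref{ell} applies.
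\end{proof}

\section{Untwisting and exclusion at the non-quotient point}\label{sec:p}

\subsection{Type A}

\begin{Prop}\label{small}
$E_r$ is settled for $r<b$.
\end{Prop}

\begin{proof}
\emph{Quadratic involutions.} Suppose that $F$ is cubic in $w,z$ and that the coefficient $q'$ of $z^3$ in $g$ is nonzero. This is the case in Nos.~26 and 48, in No.~10 with $z^3\in g$, and in Nos.~16, 33, 63 with $\alpha=0$. Write
\[
F=f|_{z=0}\,w+Uz+g|_{z=0},\qquad U=tw^2+qwz+q'z^2+\cdots ,
\]
with $q,q'\in\C[x,y]$. Lemma \ref{quad} applies over $\C[x,y,t,U]$, since $t\nmid f|_{z=0}$. Its divisor has $o_G(w)=o_G(z)=-1$ and $o_G(t)=0$. So it is $E_{b-n}$, by \eqref{disc} and \eqref{ident}. The other case of No.~10 is Lemma \ref{square}.

\emph{Elliptic involutions.} Let $\alpha\ne0$, and let $X$ be in No.~33, or in No.~16 with $\gamma=\alpha\beta$. Translate $w$ so that no term of $g$ is divisible by $z^3$. For a suitable $U=wt+\alpha z^2+\cdots$ we have $F=Uwz+y_0t^2+\cdots$, a quadric in $w,z,t$ over $\C[x,y,U]$. In No.~33, $y_0$ is a nonzero constant. In No.~16 it is a nonzero linear form, since otherwise $F\equiv(wz+\beta t)U$ modulo $(x,y)^2$, contradicting quasismoothness.

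On the intersection of the two quadrics, $(e=0)$ is the union of $\sigma=\p_w$ and one reduced component $G$. At $\sigma$ the linear parts are $t$ and $Uz+f(x,y,0,0)e$ modulo $t$. They are independent in codimension one, so Lemma \ref{ell} applies. As $w,z,t$ have simple poles along $G$, we have $G=E_{b-1}$.

\emph{Exclusion.} The remaining cases are $r=1$ in Nos.~16, 22, 26, 33, 44, 48, 57, 63, and $r=2$ in No.~48. The curve $C=(x=y=0)$ has two branches at $\p$, with intersection numbers $1/r$ and $1/(k-r)$ with $E_r$. So
\[
nB\cdot\tilde C=\frac d{bc}-\frac1r-\frac1{k-r},
\]
which is negative in each case. If $C$ is irreducible, Lemma \ref{curv}(1) applies.

Otherwise $\bar F$ factors as in the following table, and Lemma \ref{curv}(2) applies. For $n=1$ we take $S$ general in $\langle x,y\rangle$ and $T=(x=0)$. For $n=2$ we take $S=(x=0)$ and $T=(y=0)$; this $S$ is quasismooth at the indicated point by Remark \ref{qs}(2).
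\[
\begin{array}{cccccc}
\hline
\text{No.}&\text{case}&C_1&C_2&\text{point}&(m_1,m_2,\kappa)\\ \hline
16&\gamma=0&wzt+\alpha z^3+\beta t^2&w&\text{nonsing.}&(1/5,1/6,1)\\
16&\beta=0&w^2t+\gamma zt+\alpha wz^2&z&\p_t&(1/6,2/15,2/3)\\
22&z^4\notin g&t&t+w^2z+z^2&\text{nonsing.}&(1/2,1/3,1)\\
26&\beta=0&w^2t+z^2&z&\p_t&(1/2,3/28,1/2)\\
33&\alpha=0&t&t+w^2z&\p_z&(2/3,5/24,2/3)\\
44&\beta=0&w^2t+z^3&z&\p_t&(2/5,4/45,2/5)\\
57&\alpha=0&t&t+w^2z&\p_z&(2/3,8/33,2/3)
\end{array}
\]
\end{proof}

\begin{Prop}
$E_r$ is settled for $r\ge b$.
\end{Prop}

\begin{proof}
The divisors $E_b$ and $E_{b+n}$ give links to $X$. In No.~10, when $c=b+2n$, and when $c=b+n$ with $\beta\ne0$, one of (S1)--(S3) exchanges $E_r$ and $E_{k-r}$. These cases follow from Proposition \ref{small}. In Nos.~21, 36, 52 there is no other $r$. In Nos.~38 and 63 the only other value is $r=b+2n$. Here $F$ is cubic in $w,t$ with $t^3\in g$, so the first paragraph of the previous proof applies with $z$ and $t$ exchanged.

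It remains to treat special $X$. The divisor $E_{b+2n}$ is settled by Proposition \ref{pflinks}. We are left with $r=b+3n$ in Nos.~16, 26, 44, and with $r=7$ in No.~26.

Let $K$ be the Kawamata divisor of $\p_t\in X'$, and let $D_y,D_t$ be the divisors of $y,t$ on $X'$. The involution
\[
\iota\colon t\mapsto-t-(w^2z+wf_1+g_1)/y
\]
exchanges $K$ and $D_y$, and $\iota X'=X'+K-D_y$. By \eqref{disc} and \eqref{ident}, $\iota E_b=E_{b+3n}$, and $\iota E_2=E_7$ in No.~26.

The link from $\p_s$ gives $X=X'+E_b-D_t$ and is an isomorphism near $\p_t$. So \eqref{yloc} gives $X''=X+K-D_y$. Hence $\iota X''=X'+E_{b+3n}-\iota D_t$.

In No.~26, let $\iota'$ be the involution over $P=\C[x,y,t,U]$ found above for $E_2$. Its equations show that no divisor of $\Spec R(X')$ is contracted in $\Spec P$: such a divisor would be covered by lines contained in the conics $U=\mathrm{const}$, and the degenerate conics are cut out by a polynomial $tU+\cdots$ of degree $10$, linear in $U$, whose zero locus on $X'$ is not contracted. Alternatively, the construction below can be checked directly on prime divisors, and we do so.

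The involution $\iota'$ fixes $y$, so it preserves $D_y$. The initial forms of $x,y,t,U$ along $K$ generate a subfield of index $2$, because that of $U$ is $t(w^2+\cdots)$ and that of $y$ is linear in $z$. So $\iota'$ also fixes $K$. Let $\mathcal D$ be the set of prime divisors of the double cover of $P$. It is $\iota'$-invariant, and it consists of $E_2$ and divisors of $X'$. Therefore
\[
\mathcal D''=\iota\bigl((\mathcal D\cup\{K\})\setminus\{D_y\}\bigr)
\]
is invariant under $\iota''=\iota\iota'\iota$, and it consists of $E_7$ and divisors of $X'$.

If $\mathcal D$ contains every divisor of $X'$, then $\iota'E_2\ne E_2$ as in Lemma \ref{quad}, and $\iota''X'=X'+E_7-\iota''E_7$. Otherwise the proof of Lemma \ref{quad} gives a prime $\theta\in R(X')$ whose divisor on the double cover is a multiple of $E_2$. The norm of $\theta$ is then a power of $\varrho$. We have $o_K(\varrho)=-3$, since $\varrho=tU^2+\cdots$. As $K$ is $\iota'$-invariant, $o_K(\theta)<0$ is half the order of the norm, so the norm is an even power of $\varrho$. On the other hand $\theta$ divides $\varrho$ in $R(X')$, and the norm of $\varrho$ is $\varrho^2$. Hence $\theta=\varrho$ up to a constant, so $\varrho$ is ramified and divides $\varrho_1$. But $\deg\varrho=16$, while $\varrho_1$ has degree $15$, so $\varrho_1=0$. Then $\iota'$ sends $w$ to $-w$, and $F$ gives $U(z+\iota'z)=-2g|_{z=0}$. Since $z$ is integral over $P[1/\varrho]$, this forces $U\mid g|_{z=0}$ in $P$, which is absurd.
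\end{proof}

\subsection{Types D and D$'$}

By Lemmas \ref{mindisc} and \ref{Gi}, the following completes the proof of Theorem \ref{tech}(1).

\begin{Prop}
Every $G_i$ is settled.
\end{Prop}

\begin{proof}
In type D, give $w,x,y,z,t$ the $\delta$-degrees $1,0,0,i-1,i$. Then $F$ has $\delta$-degree $2i+1$. Its leading part consists of $w^3z^2y$ and, only if $ni=b+n-1$, of powers of $w$ times $z^3$ (for $n=1$) or times $z^3x$ and $z^4$ (for $n=2$). Write it as $w^\varepsilon z^2\Psi$ with $w\nmid\Psi$. The polynomial $\Psi$ is irreducible, being linear in $y$.

Adjoin the generator $U=\Psi$ with $\delta(U)=2-\varepsilon$. The leading equations $\Psi=0$ and $t^2+w^\varepsilon z^2U+\cdots=0$ define an integral scheme. The corresponding divisor has center $\p$ and discrepancy $1/n$ by \eqref{disc}, and the order of $z$ shows that it is $G_i$. Lemma \ref{filt} applies.

In type D$'$ there is only $G_1$. Here $F=t^2(wy+\lambda t)+w^2z(z+q)+\cdots$, where the omitted terms have degree at most $2$ in $w,t$. If $\lambda\ne0$, use $t_1=wy+\lambda t$ as a coordinate. Then $F$ is quadratic in $w$, with irreducible leading coefficient $y^2t_1/\lambda^2+z^2+\cdots$, and Lemma \ref{quad} applies. If $\lambda=0$, then $t^2z\in F$. Put $\delta(w)=\delta(t)=1$, $\delta(x)=\delta(z)=0$ and $\delta(y)=-1$. The leading part of $F$ is irreducible, and Lemma \ref{filt} applies. In both cases $w$ and $t$ have simple poles along the divisor obtained, so it is $G_1$.
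\end{proof}

\section{Exclusion of curves}\label{sec:curves}

In this section and the next, no settled divisor is maximal for $\cH\subset|mA|$. We put $H=\frac1m\cH$.

\begin{Thm}\label{mult}
$\mult_\Gamma H\le1$ for every curve $\Gamma\subset V$.
\end{Thm}

\begin{proof}
By \cite{Kw}, the pair $(V,H)$ is canonical near each quotient point. So a curve with $\mu=\mult_\Gamma H>1$ avoids these points. It also satisfies $A\cdot\Gamma<A^3$. On $X$ and $X''$ this is impossible, since $A^3<1$. On $X'$ we have $nA\cdot\Gamma\in\Z$. Hence $X'$ is in No.~10, 16, 18 or 21, and $A\cdot\Gamma=1/n$.

We use the following form of adjunction. Let $\Lambda\cong\PP(i,j)$ lie on a normal surface $S\subset X'$ that is quasismooth along $\Lambda\setminus\{\p\}$. Let $J$ be the order of the Jacobian ideal of $S$ along $\Lambda$ at $\p$, on the index one cover. The different there is at most $J$, so
\begin{equation}\label{adj}
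\Lambda^2\le-\frac{i+j}{ij}-K_S\cdot\Lambda+\frac Jn .
\end{equation}

\emph{Step 1.} Suppose that $n>1$ and $\Gamma\subset(x=z=0)$, or that $n=1$ and $\Gamma$ meets $\Bs|A|$. The latter is possible only in No.~16 with $\gamma=0$. In both cases $\Gamma$ lies in the base locus of a pencil in $|A|$. On a general member $S$ we have $A|_S=\Gamma+\Lambda$, where $\Lambda\cong\PP(2,3)$ passes through a quotient point.

If $\Gamma$ and $\Lambda$ meet outside $\p$, then $\Lambda^2\le\frac16-1$. Otherwise $n>1$ and $\Lambda=(x=y=z=0)$. Then $J=1$, because $F_z=w^2t+\cdots$, and \eqref{adj} gives $\Lambda^2<0$ again. Write $H|_S=\mu\Gamma+\mu'\Lambda+M$ with $M$ movable. Since $\mu'\le1$,
\[
0\le M\cdot\Lambda=(1-\mu)\,\Gamma\cdot\Lambda+(1-\mu')\Lambda^2<0 ,
\]
a contradiction.

\emph{Step 2.} In the remaining cases $\Gamma\cong\PP(1,n)$. For $n=1$, the system $|A|$ maps it isomorphically to a line. For $n>1$, it passes through $\p$, and some linear form $\xi$ has a single simple zero on it, so $\xi,w$ are coordinates. Put $l=2,3,3,4$ in Nos.~10, 16, 18, 21. The forms of degree $l$ vanishing on $\Gamma$ have no other base curve, and a general one defines a surface $S$ that is nonsingular along $\Gamma\setminus\{\p\}$.

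If $J\le2$, then \eqref{adj} gives
\[
0\le n(A|_S-\mu\Gamma)^2\le lnA^3-2\mu-(n+l-2)\mu^2<lnA^3-n-l\le0 ,
\]
a contradiction. So $\p\in\Gamma$ and $J\ge3$. For $n=1$, the number $J$ is the least order of a partial derivative of $F$ along $\Gamma$. For $n>1$, it exceeds this order by at most $1$.

In type A, the linear parts of $F_z$ and $F_t$ span $\langle z,t\rangle$. It follows that $z=0$ and $t=\lambda\xi^c$ on $\Gamma$, where $\xi$ is a linear form in $x,y$, and that $\lambda=0$ in No.~10. In type D$'$ we use $F_z=2z+q+\cdots$ and $F_y=t^2+\cdots$. They give $z=q=0$ and $t=\lambda\xi^2$ on $\Gamma$, and we translate $t$ so that $\lambda=0$.

\emph{Step 3.} Now $\tilde\Gamma$ lies in the nonsingular locus of $Y'$, and $B\cdot\tilde\Gamma=0$. Write $\tilde H=A-\frac\theta nE'$. We have $0\le\theta\le1$, because $E'$ is settled. The forms $x,y,z,t,wz$ are sections of multiples of $B$. Let $\tilde S\in|lB|$ be defined by a general polynomial in them that vanishes on $\Gamma$.

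In Nos.~16, 18, 21 these polynomials generate the ideal of $\tilde\Gamma$ and have no other base curve. So $\tilde S$ is nonsingular along $\tilde\Gamma$ and $\tilde\Gamma^2=-2$. Therefore
\[
0\le(\tilde H|_{\tilde S}-\mu\tilde\Gamma)^2<l\bigl(A^3-\theta^2(A^3-B^3)\bigr)-\tfrac2n(1-\theta)-2 .
\]
In Nos.~18 and 21 the right-hand side is at most $0$, since $lA^3=2$. In No.~16 it equals $-\frac12(1-2\theta)^2$. This is a contradiction.

In No.~10, let $y'$ be the linear form vanishing on $\Gamma$. There is one more base curve, $\Lambda=(y'=t=0)\cong\PP(1,3)$ in $E'$. Along $\tilde\Gamma\cup\Lambda$, the differentials of our polynomials span a space of dimension $3$ at all but finitely many points, and of dimension at least $2$ everywhere. So $\tilde S$ is quasismooth along these curves. Hence $\tilde\Gamma^2=-2$, $\Lambda^2=-\frac53$, $\tilde\Gamma\cdot\Lambda=1$ and $\tilde H\cdot\Lambda=\theta/3$. Maximizing over the coefficient $\mu'$ of $\Lambda$, we get
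\begin{align*}
0\le(\tilde H|_{\tilde S}-\mu\tilde\Gamma-\mu'\Lambda)^2&\le3-\tfrac53\theta^2-2\mu(1-\theta)-2\mu^2+\tfrac35\bigl(\mu-\tfrac\theta3\bigr)^2\\
&<-\tfrac25(1-2\theta)^2 ,
\end{align*}
which is again a contradiction.
\end{proof}

\section{Exclusion of nonsingular points}\label{sec:smooth}

Part (1) of the next lemma is from \cite{CPR}. The use of Nadel vanishing in (2) is in the spirit of \cite{Zh}.

\begin{Lem}\label{pt}
A nonsingular point $\q\in V$ is not the center of a maximal divisor in either of the following cases.
\begin{enumerate}
\item $\q$ is an isolated common zero of forms of degree at most $l$, and $lA^3\le4$.
\item $\q\in\Bs|lA|$, and near $\q$ the base scheme of $|lA|$ has dimension at most $1$ and is reduced at the generic point of each of its curves.
\end{enumerate}
\end{Lem}

\begin{proof}
In case (1) we have $\mult_\q H^2\le lA^3\le4$, whereas a maximal divisor forces $\mult_\q H^2>4$ \cite{Co00}.

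In case (2), suppose that $\q$ is such a center. Put $D=(1-\epsilon)(H+|lA|)$ with $0<\epsilon\ll1$. Then $(V,D)$ is not klt at $\q$. It is klt at the generic point of each curve through $\q$. For a curve outside the base locus this follows from Theorem \ref{mult}. For a base curve, blow it up once. The exceptional divisor has coefficient less than $1$, and the transform of $(1-\epsilon)H$ has degree less than $1$ on its fibers, so inversion of adjunction applies.

Thus $\q$ is an isolated non-klt point. As $lA-K_V-D$ is ample, Nadel vanishing gives a section of $lA$ that does not vanish at $\q$. This is a contradiction.
\end{proof}

\begin{Thm}
No maximal divisor is centered at a nonsingular point $\q\in V$.
\end{Thm}

\begin{proof}
If a coordinate of degree $j$ is nonzero at $\q$, then in Lemma \ref{pt}(1) we may take $l$ to be the largest least common multiple of $j$ and a weight. For $j=1$ we have $lA^3\le4$ on all our models. So let $\q\in\Bs|A|$.

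\emph{The model $X'$.} If $y$ or $w$ is nonzero, take $l=nc$. This works except in No.~28, where $t^2\in F$ allows us to omit $t$ and take $l=2$. The set $(x=y=w=0)\cap\Bs|A|$ is finite, except in No.~16 with $\gamma=0$. There the base scheme of $|A|$ is a reduced line, and Lemma \ref{pt}(2) applies.

\emph{The models $X$ and $X''$ when $n,b>1$.} On $X$ we can take $l=28,35,40,45,40$ in Nos.~38, 44, 52, 57, 63. Indeed, one of $y,z,t$ is nonzero at $\q$, and in No.~57 one of $y,z,s$ is. On $X''$ in No.~44, one of $y,z$ is nonzero and $l=27$ works.

\emph{The model $X$ when $n=1$ or $b=1$.} Here $|A|$ is a pencil. Apply the Jacobian criterion to \eqref{std}, restricted to $x=y=0$ if $n=1$ and to $x=z=0$ if $b=1$. With Remark \ref{qs}, it shows that the base scheme is generically reduced except along the following curves.
\begin{itemize}
\item No.~16, $\alpha=\beta=\gamma=0$: the line $(s=u=0)$. Use Lemma \ref{pt}(1) with $l=6$.
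\item No.~33, type D, $\alpha=0$: the line $(t=u=0)$. Use Lemma \ref{pt}(1) with $l=15$.
\item No.~21, $t^3\notin f$ and $t^3y\notin g$: the line $(y=s=0)$. Use Lemma \ref{pt}(2) with $l=3$.
\item No.~28, type D, $\phi=0$: the curve $(s=g=0)$. Use Lemma \ref{pt}(2) with $l=3$.
\end{itemize}
At all other points Lemma \ref{pt}(2) applies with $l=1$.

\emph{The model $X''$ in Nos.~16, 18, 26.} One of $y,z$ is nonzero at $\q$. By \eqref{zloc}, \eqref{yloc} and Proposition \ref{link}, the base scheme of $|A|$ is locally isomorphic to that on $X$. The only non-reduced curve is the line $\PP(2_z,5_T)$ in No.~16 with $\alpha=\gamma=0$. There Lemma \ref{pt}(2) applies with $l=3$.
\end{proof}

This completes the proofs of Theorems \ref{tech} and \ref{main}.

\section{The table}\label{sec:table}

The last column gives the indices of the singular points of $X$ other than $\p_u$ and $\p_s$. The hypersurface $X'$ has quotient points of the same indices, all on $(x=y=w=0)$. When $n>1$ and $\phi\ne0$, it has one more quotient point, of index $n$, on $(x=z=t=0)$.
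\[
\begin{array}{cccccc}
\hline
\text{No.}&(n;b,c)&\text{types}&(-K_X)^3&(-K_{X'})^3&\text{indices}\\ \hline
10&(1;2,2)&\mathrm{A,D'}&5/6&3/2&2,2,2\\
16&(1;2,3)&\mathrm A&7/12&7/6&2,3\\
18&(2;1,3)&\mathrm A&8/15&2/3&3\\
21&(3;1,2)&\mathrm A&9/20&1/2&2\\
22&(1;2,4)&\mathrm{A,D}&7/15&1&2,2\\
26&(1;3,4)&\mathrm A&3/10&3/4&4\\
28&(2;1,5)&\mathrm{A,D}&8/21&1/2&\text{none}\\
33&(1;3,5)&\mathrm{A,D}&1/4&2/3&3\\
36&(4;1,3)&\mathrm A&8/35&1/4&\text{none}\\
38&(3;2,4)&\mathrm A&9/70&1/6&2,2,2\\
44&(2;3,5)&\mathrm A&4/35&1/5&5\\
48&(1;4,6)&\mathrm{A,D}&11/70&1/2&2\\
52&(5;2,3)&\mathrm A&5/56&1/10&2\\
57&(2;3,7)&\mathrm{A,D}&4/45&1/6&3\\
63&(3;4,5)&\mathrm A&3/56&1/12&4
\end{array}
\]

\end{document}
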